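\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Lm}{Lemma}
\newtheorem{Thm}[Lm]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{I}}
\newcommand{\bmu}{\overline{\mu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title[Synchronization of random double rotations]{A short proof of the synchronization criterion for random double rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the Gorodetski--Kleptsyn criterion for synchronization of random double rotations on the circle, and of the absence of synchronization on tori of higher dimension. Both directions of the criterion come from one computation of Fourier coefficients.
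\end{abstract}

\maketitle

\section{Introduction}

Two orbits driven by the same random sequence of maps often approach each other. This effect is called synchronization, after the mechanical phenomenon known since Huygens and his clocks (see~\cite{PRK}). It was established for projective maps by Furstenberg~\cite{Fur} and for circle homeomorphisms by Antonov~\cite{A}; see also~\cite{KN, M}.

Gorodetski and Kleptsyn~\cite{GK} found synchronization in a system of piecewise isometries. One rotates a subset $A$ of the circle by a fixed irrational angle, then rotates the whole circle by a random angle, and repeats. They proved that two orbits stay close for an asymptotically full proportion of time exactly when a certain integral, determined by~$A$, diverges. They also showed that there is no such synchronization on tori of dimension two or more.

Several later works treat related questions. Volk~\cite{V} studied the attractor in another model of random double rotations. Matias and Melo~\cite{MM} gave a general criterion for a stronger form of synchronization on average; its sufficiency part assumes that the maps are continuous. Intermittent behavior of pairs of orbits under other random maps is studied in~\cite{HK, GHL}. The only proof of the Gorodetski--Kleptsyn criterion that we know of is the original one.

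That proof starts from the observation that the difference of two orbits is a Markov chain. The chain is then represented as a random walk with geometric holding times. Kakutani's random ergodic theorem shows that the walk is equidistributed. A law of large numbers is applied, conditionally on the walk, to the holding times outside a neighborhood of zero; the neighborhood is shrunk, and the conclusion is transferred from the jump times to all times. For the converse, the walk and the holding times are encoded in a skew product, which is shown to be ergodic.

In this paper we keep the Markov chain and dispense with the rest of this construction. We show by a telescoping sum that every limit point of the empirical measures of the chain, once multiplied by the probability of a jump, is proportional to the Lebesgue measure (Lemma~\ref{l:main}). If the integral diverges, the only such probability measure is the Dirac mass at zero, and synchronization follows with no ergodic theorem at all. If it converges, one constant remains to be identified, and this is done by comparing an upper bound for it with its expectation. No ergodicity has to be checked.

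The ingredients of the argument are classical. The use of martingale differences to study the empirical measures of a Markov chain is due to Breiman~\cite{Br}, the passage through the subsequence of squares to Rajchman~\cite{R}, and testing on characters is Weyl's method. Multiplying an invariant measure by the speed is the usual way to handle a time change, for instance for a linear flow on the torus with a stopping point; see~\cite{O} and~\cite[Section~8.3]{DF}. The five theorems below are all the theorems of~\cite{GK}, with their original hypotheses and conclusions. Our contribution is the shorter proof.

\section{Main Results}

\subsection{General setting}

Let $\Leb$ be the Lebesgue probability measure on $\T^k=\R^k/\Z^k$, and write $\Sc=\T^1$. Fix a Borel set $A\subset\T^k$, with indicator function $\Ind_A$, and a vector $v\in\T^k$ for which the translation by $v$ is minimal, that is,
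\begin{equation}\label{eq:minimal}
m\cdot v\notin\Z \quad\text{for all } m\in\Z^k\setminus\{0\}.
\end{equation}
Put
$$
f(x)=x+\Ind_A(x)\,v, \qquad f_u(x)=f(x)+u \quad (u\in\T^k).
$$
The probability space is $\Omega=(\T^k)^{\N}$ with the measure $\P=\Leb^{\N}$. For $w=(w_i)\in\Omega$ we consider the compositions
$$
F_w^n=f_{w_n}\circ\dots\circ f_{w_1}.
$$
A map that translates $A$ by $v_1$ and its complement by $v_2$ leads to the same random system with $v=v_1-v_2$, since $v_2$ is absorbed by the random shifts.

\begin{Def}[\cite{GK}]
The \emph{displacement function} of $A$ is
$$
\varphi(z)=\Leb\big(A\mathbin{\triangle}(A+z)\big)=\int_{\T^k}|\Ind_A(u+z)-\Ind_A(u)|\,du .
$$
The set $A$ \emph{has no translational symmetries} if $\varphi(z)>0$ for every $z\ne0$.
\end{Def}

The function $\varphi$ is continuous, because translations act continuously on~$L^1$. {\it Throughout the paper we assume \eqref{eq:minimal} and that $A$ has no translational symmetries.} The behavior of the system is decided by the quantity
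$$
Z=\int_{\T^k}\frac{dz}{\varphi(z)}\in[1,+\infty].
$$
When $Z$ is finite, $\bmu$ denotes the probability measure $\dfrac{dz}{Z\,\varphi(z)}$.

\subsection{The circle, synchronization}

The main theorem concerns the case of a divergent integral, which includes every arc $A$ of length strictly between $0$ and~$1$.

\begin{Thm}\label{t:sync}
Let $k=1$ and $Z=+\infty$. Then for every pair $x,y\in\Sc$, almost surely,
$$
\lim_{N\to\infty}\frac1N\,\#\{1\le n\le N \mid \dist(F_w^n(x),F_w^n(y))<\eps\}=1
\quad\text{for all } \eps>0.
$$
\end{Thm}

It follows that the images of the Lebesgue measure concentrate. For a probability measure $\nu$ on the circle, set $D(\nu)=\iint\dist(x,y)\,d\nu(x)\,d\nu(y)$.

\begin{Thm}\label{t:Leb-sync}
Let $k=1$ and $Z=+\infty$. Then $D((F_w^n)_*\Leb)\to0$ in probability as $n\to\infty$.
\end{Thm}

For the compositions in the opposite order, $F_{w,rev}^n=f_{w_1}\circ\dots\circ f_{w_n}$, the images themselves converge.

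\begin{Thm}\label{t:rev}
Let $k=1$ and $Z=+\infty$. Then there is a measurable map $L:\Omega\to\Sc$ such that $(F_{w,rev}^n)_*\Leb$ converges weakly to $\delta_{L(w)}$ for almost every~$w$.
\end{Thm}

\subsection{The circle, no synchronization}

The other half of the criterion says that, for a convergent integral, the difference of two typical orbits has an absolutely continuous limit distribution. Cantor sets $A$ with $Z<+\infty$ are constructed in~\cite{GK}.

\begin{Thm}\label{t:no-sync}
Let $k=1$ and $Z<+\infty$. Then for Lebesgue-almost every pair $(x,y)$, almost surely,
\begin{equation}\label{eq:equid}
\frac1N\sum_{n=1}^N\delta_{F_w^n(x)-F_w^n(y)}\to\bmu \quad\text{weakly as } N\to\infty.
\end{equation}
\end{Thm}

\subsection{Higher dimensions, no synchronization}

Here only the second alternative occurs.

\begin{Thm}\label{t:no-sync-2}
Let $k>1$. Then $Z<+\infty$, and for Lebesgue-almost every pair $(x,y)$ the convergence~\eqref{eq:equid} holds almost surely.
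\end{Thm}

\section{Proofs}

The first two proofs do not use the dimension, so we write them on~$\T^k$. For $m\in\Z^k$ let $e_m(z)=e^{2\pi i\,m\cdot z}$.

\begin{proof}[Proof of Theorem~\ref{t:sync}]
We first derive the Markov chain of~\cite{GK}. Fix $x,y$, and for $n\ge1$ put $y_n=F_w^n(y)$ and $z_n=F_w^n(x)-F_w^n(y)$. Then
$$
z_{n+1}=z_n+\big(\Ind_A(y_n+z_n)-\Ind_A(y_n)\big)\,v .
$$
Condition on $w_1,\dots,w_{n-1}$. This determines $z_1,\dots,z_n$, since $w_n$ cancels in the difference, while $y_n$ is uniformly distributed. The coefficient of $v$ takes values in $\{0,\pm1\}$, its mean is $0$, and the mean of its absolute value is $\varphi(z_n)$. So it takes each of the values $\pm1$ with probability $\varphi(z_n)/2$, and $(z_n)$ is a Markov chain with transition operator
\begin{equation}\label{eq:P}
Pg(z)=g(z)+\frac{\varphi(z)}{2}\,\big(g(z+v)+g(z-v)-2g(z)\big).
\end{equation}
Denote its empirical measures by $\mu_N=\frac1N\sum_{n=1}^N\delta_{z_n}$.

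\begin{Lm}\label{l:main}
Let the chain~\eqref{eq:P} have any initial distribution. Almost surely, every weak limit point $\mu$ of the sequence $(\mu_N)$ satisfies
$$
\varphi\cdot\mu=c\cdot\Leb, \qquad\text{where } c=\int\varphi\,d\mu .
$$
\end{Lm}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Fix $m\ne0$. By~\eqref{eq:P} we have $Pe_m=e_m-\lambda\,\varphi\, e_m$, where $\lambda=1-\cos(2\pi\,m\cdot v)$ is nonzero by~\eqref{eq:minimal}. The variables
$$
\xi_n=e_m(z_{n+1})-Pe_m(z_n)
$$
satisfy $|\xi_n|\le2$ and $\E(\xi_n\mid z_1,\dots,z_n)=0$. Hence they are orthogonal, and for $S_N=\xi_1+\dots+\xi_N$ we get $\E|S_N/N|^2\le4/N$. This bound is summable over the squares, so $S_{j^2}/j^2\to0$ almost surely. As $|S_N-S_{j^2}|\le4j$ for $j^2\le N<(j+1)^2$, also $S_N/N\to0$. The sum $S_N$ telescopes, giving
$$
\lambda\int e_m\,\varphi\,d\mu_N=\frac{S_N+e_m(z_1)-e_m(z_{N+1})}{N}\to0 .
$$
Almost surely this holds for all $m\ne0$ at once. Since $\varphi$ is continuous, for every limit point $\mu$ all Fourier coefficients of $\varphi\cdot\mu$ then vanish, except for the zeroth one, which is~$c$. Thus $\varphi\cdot\mu=c\cdot\Leb$.
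\end{proof}

Away from zero we can divide by $\varphi$. So, almost surely, every limit point satisfies
\begin{equation}\label{eq:limit}
\mu=c\,\frac{dz}{\varphi(z)} \quad\text{on } \T^k\setminus\{0\}.
\end{equation}
If $Z=+\infty$, the right-hand side has finite mass only for $c=0$, and therefore $\mu=\delta_0$. The space of probability measures on the torus is compact, so $\mu_N\to\delta_0$ almost surely. In particular $\mu_N(\{z\mid\dist(z,0)<\eps\})\to1$ for all $\eps>0$, which is the assertion of Theorem~\ref{t:sync}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no-sync}]
The measure $\bmu$ is stationary for the chain~\eqref{eq:P}, since for bounded measurable $g$
$$
\int(Pg-g)\,d\bmu=\frac1{2Z}\int\big(g(z+v)+g(z-v)-2g(z)\big)\,dz=0 .
$$
Start the chain from $\bmu$. By Birkhoff's theorem, the averages of any bounded stationary sequence converge almost surely to a random variable with the same expectation. Thus $c=\lim_N\int\varphi\,d\mu_N$ exists almost surely, and $\E c=\int\varphi\,d\bmu=1/Z$.

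Almost surely, every limit point $\mu$ satisfies~\eqref{eq:limit} with this~$c$, and comparing masses gives $c\le1/Z$. As $\E c=1/Z$, it follows that $c=1/Z$ almost surely. Now~\eqref{eq:limit} says that the probability measures $\mu$ and $\bmu$ agree outside one point, so they are equal. Hence $\mu_N\to\bmu$ almost surely.

Since $\bmu$ is equivalent to $\Leb$, by Fubini's theorem the same holds for the chain started at any point outside a Lebesgue-null set~$B$. The chain of a pair $(x,y)$ starts at $f(x)-f(y)\in\{x-y,\ x-y\pm v\}$, and this point lies outside $B$ for almost every pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no-sync-2}]
In view of the previous proof, it is enough to show that $Z<+\infty$. Let $a_m$ be the Fourier coefficients of $\Ind_A$. The function $\Ind_A(\cdot+z)-\Ind_A$ has $L^1$-norm $\varphi(z)$ and Fourier coefficients $a_m(e_m(z)-1)$, so
\begin{equation}\label{eq:lower}
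\varphi(z)\ge|a_m|\,|e_m(z)-1| \quad\text{for all } m\in\Z^k .
\end{equation}
If all $m$ with $a_m\ne0$ lay on one line through the origin, these coefficients would all vanish for a short vector $z\neq0$ orthogonal to that line, and $z$ would be a translational symmetry. Hence $a_m\ne0$ and $a_{m'}\ne0$ for two linearly independent vectors $m,m'$. The homomorphism $h(z)=(m\cdot z,\,m'\cdot z)$ maps $\T^k$ onto $\T^2$, and so sends Lebesgue measure to Lebesgue measure. By~\eqref{eq:lower}, $\varphi(z)\ge\alpha\dist(h(z),0)$ for some $\alpha>0$. Therefore
\[
Z\le\frac1\alpha\int_{\T^2}\frac{du}{\dist(u,0)}<+\infty. \qedhere
\]
\end{proof}

The remaining two theorems are deduced from Theorem~\ref{t:sync} as in~\cite{GK}, by Furstenberg's martingale argument~\cite{Fur2}. It suffices to apply that argument to a single Fourier coefficient.

\begin{proof}[Proof of Theorem~\ref{t:rev}]
Put $\nu_n=(F_{w,rev}^n)_*\Leb$ and $M_n=\int e_1\,d\nu_n$. For each $x$ the point $f_{w_{n+1}}(x)$ is uniformly distributed and independent of $w_1,\dots,w_n$. Hence $(M_n)$ is a martingale. As $|M_n|\le1$, it converges almost surely and in $L^2$ to a limit $M$ with $|M|\le1$. Reversing the order of $w_1,\dots,w_n$ preserves $\P$, so
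$$
\E|M_n|^2=\iint\E\,e_1\big(F_w^n(x)-F_w^n(y)\big)\,dx\,dy .
$$
By Theorem~\ref{t:sync} and bounded convergence, the Ces\`aro averages of the right-hand side tend to~$1$. Thus $\E|M|^2=1$, and almost surely $M=e_1(L)$ for a measurable map $L:\Omega\to\Sc$. Finally, almost surely
$$
\int|e_1(u)-e_1(L)|^2\,d\nu_n(u)=2-2\operatorname{Re}\big(M_n\overline{M}\big)\to0,
$$
which implies $\nu_n\to\delta_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Leb-sync}]
The random variable $D((F_w^n)_*\Leb)$ has the same law as $D(\nu_n)$. By Theorem~\ref{t:rev}, $D(\nu_n)\le2\int\dist(u,L)\,d\nu_n(u)$ tends to zero almost surely, and hence in probability.
\end{proof}

\begin{thebibliography}{GHL}

\bibitem[A]{A} V.~A.~Antonov, Modeling of processes of cyclic evolution type. Synchronization by a random signal, \emph{Vestnik Leningrad. Univ. Mat. Mekh. Astronom.} (1984), no.~2, 67--76.

\bibitem[Br]{Br} L.~Breiman, The strong law of large numbers for a class of Markov chains, \emph{Ann. Math. Statist.} \textbf{31} (1960), 801--803.

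\bibitem[DF]{DF} D.~Dolgopyat, B.~Fayad, Limit theorems for toral translations, arXiv:2006.11748.

\bibitem[F1]{Fur} H.~Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} \textbf{108} (1963), 377--428.

\bibitem[F2]{Fur2} H.~Furstenberg, Random walks and discrete subgroups of Lie groups, in: \emph{Advances in Probability and Related Topics}, Vol.~1, Dekker, New York, 1971, 1--63.

\bibitem[GK]{GK} A.~Gorodetski, V.~Kleptsyn, Synchronization properties of random piecewise isometries, \emph{Comm. Math. Phys.} \textbf{345} (2016), 781--796. We refer to the version arXiv:1408.1140.

\bibitem[GHL]{GHL} V.~P.~H.~Goverse, A.~J.~Homburg, J.~S.~W.~Lamb, Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms, arXiv:2503.08244.

\bibitem[HK]{HK} A.~J.~Homburg, C.~Kalle, Iterated function systems of affine expanding and contracting maps on the unit interval, arXiv:2207.09987.

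\bibitem[KN]{KN} V.~A.~Kleptsyn, M.~B.~Nalskii, Contraction of orbits in random dynamical systems on the circle, \emph{Funct. Anal. Appl.} \textbf{38} (2004), 267--282.

\bibitem[M]{M} D.~Malicet, Random walks on $\mathrm{Homeo}(S^1)$, \emph{Comm. Math. Phys.} \textbf{356} (2017), 1083--1116.

\bibitem[MM]{MM} E.~Matias, \'I.~Melo, Random products of maps synchronizing on average, arXiv:1802.01753.

\bibitem[O]{O} J.~C.~Oxtoby, Stepanoff flows on the torus, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 982--987.

\bibitem[PRK]{PRK} A.~Pikovsky, M.~Rosenblum, J.~Kurths, \emph{Synchronization: A Universal Concept in Nonlinear Sciences}, Cambridge University Press, 2001.

\bibitem[R]{R} A.~Rajchman, Zaostrzone prawo wielkich liczb, \emph{Mathesis Polska} \textbf{6} (1932), 145--161.

\bibitem[V]{V} D.~Volk, Attractors of piecewise translation maps, arXiv:1708.03780.

\end{thebibliography}

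\end{document}
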